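\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\numberwithin{prop}{section}
\numberwithin{ex}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}

\begin{document}

\title[Rigidity of CR embeddings into the seven-sphere]{On the rigidity of CR embeddings of five-dimensional hypersurfaces into the seven-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt and Minor proved that a connected, strictly pseudoconvex hypersurface $M^5\subset\bC^3$ has at most two local CR embeddings into $\bS^7$ up to automorphisms of the sphere, and at most one under a condition on its CR curvature. We give a short, elementary proof which shows that there is always at most one. The proof compares the defining functions that two embeddings induce on $M$. It uses no connections or curvature.
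\end{abstract}

\maketitle

\section{Introduction}

The unit sphere $\bS^{2N+1}\subset\bC^{N+1}$ is the model strictly pseudoconvex hypersurface, and it is natural to ask in how many ways another such hypersurface $M\subset\bC^{n+1}$ can be mapped into it. Two CR mappings $f,g\colon M\to\bS^{2N+1}$ are called {\it equivalent} if $f=T\circ g$ for an automorphism $T$ of the sphere. As usual in this problem, hypersurfaces and CR mappings are of class $C^\infty$. A non-constant CR mapping of a connected $M$ into a sphere is then a local embedding.

When $M$ is itself a sphere, all non-constant mappings are equivalent if $N-n<n$, by work of Webster \cite{Webster79}, Faran \cite{Faran86}, and Huang \cite{Huang99}. This fails for $N-n=n$; see \cite{Faran82}, \cite{HuangJi01}. For general $M$, Webster \cite{Webster79} proved uniqueness up to equivalence when $N-n=1$ and $n\geq3$. Ebenfelt, Huang, and Zaitsev \cite{EHZ04} extended this to $N-n<n/2$. The first borderline case is $n=2$, $N=3$, where the following is known.

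\begin{thm}\label{Old} {\rm (Ebenfelt--Minor \cite{EM14})} Let $M\subset\bC^3$ be a smooth, connected, strictly pseudoconvex hypersurface.
\smallskip

\noindent{\rm\bf (i)} Among any three non-constant CR mappings $M\to\bS^7$, two are equivalent.
\smallskip

\noindent{\rm\bf (ii)} Suppose that, on some open subset of $M$, the operator on symmetric $(2,0)$ tensors induced by the CR curvature has rank less than $2$, or has rank $2$ and negative trace. Then any two non-constant CR mappings $M\to\bS^7$ are equivalent.
\end{thm}

The proof in \cite{EM14} puts the CR curvature in a normal form and counts the solutions of the Gauss equation case by case. It then appeals to the theorem of \cite{EHZ04} that a nondegenerate second fundamental form determines the pulled-back Chern--Moser connection \cite{CM74}. The spherical case is covered by a separate rigidity theorem. Whether two inequivalent mappings ever occur is left open there.

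We shall prove the following result. It contains both parts of Theorem \ref{Old} and answers that question.

\begin{thm}\label{Main} Let $M\subset\bC^3$ be a smooth, connected, strictly pseudoconvex hypersurface. If $f,g\colon M\to\bS^7$ are non-constant CR mappings, then $f=T\circ g$ for some automorphism $T$ of $\bS^7$.
\end{thm}

The proof studies the function $u$ defined by
$$
\|f\|^2-1=e^u(\|g\|^2-1).
$$
Three Taylor coefficients of this identity show that the complex Hessian of $u$ vanishes on $T^{1,0}M$. Hence $e^u$ agrees to second order with $|e^h|^2$ for a holomorphic function $h$. The expression $\|f\|^2-1-|e^h|^2(\|g\|^2-1)$ then vanishes to third order along $M$. It is a signed sum of ten squared moduli, whereas vanishing to a finite order $k\geq3$ requires at least twenty. So it vanishes to infinite order, and linear algebra produces $T$. The only results of CR geometry that we quote are Lewy extension and two standard consequences of it, all of which are also used in \cite{EM14}.

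Several of the ideas have earlier sources. The tangential Hessian of the logarithm of a quotient of defining functions appears in the work of Lamel, Reiter, and Son on the CR Ahlfors tensor \cite{LS}, \cite{RS}. For mappings between hyperquadrics, Huang, Lu, Tang, and Xiao \cite{HLTX20} showed that the vanishing of the corresponding invariant characterizes isometries. Arguing by divisibility by $\|z\|^2$ is familiar from \cite{Huang99}. Proposition \ref{Pluri} is a form of the classical description of pluriharmonic boundary values \cite{BF74}, \cite{Lee88}. Lemma \ref{Rank} is a formal version of a rank estimate of Al Helal and Lebl \cite{AL} (see also \cite{DL12}), and uses the same weights. The last step follows Calabi's rigidity argument \cite{Calabi53}. We prove each of these steps in the form needed. To our knowledge, Lemma \ref{Key} and the uniqueness in Theorem \ref{Main} without a curvature condition are new.

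\section{Basic Setup}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the standard Hermitian product and norm. We use the following classical facts about a connected, strictly pseudoconvex hypersurface $M$; see \cite{Lewy56}, \cite{BER99}.
\smallskip

\noindent{\bf (A)} Near each point, a smooth CR function extends holomorphically to the pseudoconvex side of $M$, smoothly up to $M$.
\smallskip

\noindent{\bf (B)} A smooth CR function that vanishes on a nonempty open subset of $M$ vanishes on all of $M$.
\smallskip

\noindent{\bf (C)} If $f$ is a non-constant CR mapping of $M$ into a unit sphere, then its extension satisfies $\|f\|<1$ off $M$, and $d\|f\|^2\neq0$ along $M$. (This is the maximum principle together with Hopf's lemma.)
\smallskip

Let $f$ and $g$ be as in Theorem \ref{Main}. By (B), they are non-constant on every open piece of $M$, and it suffices to prove $f=T\circ g$ on one such piece. We shall therefore shrink $M$ freely. All functions below are smooth on a one-sided neighborhood of $M$ that includes $M$, and ``holomorphic'' means holomorphic in its interior. By (A) and (C),
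$$
r:=\|f\|^2-1\quad\text{and}\quad s:=\|g\|^2-1
$$
are defining functions for $M$ of the same sign. Thus
\begin{equation}\label{quotient}
r=e^us
\end{equation}
for a smooth real function $u$. We write $O(s^k)$ for a smooth multiple of $s^k$.

At a given point $p\in M$, we shall compute with formal Taylor series. Those of holomorphic functions contain no conjugate variables. The mapping $g$ supplies convenient coordinates, as follows. We have $\partial s=\langle dg,g\rangle$, and the Levi form of $s$ is $\|dg\|^2$. Hence $dg$ maps $T^{1,0}_pM$ injectively into $g(p)^\perp$. After a unitary transformation of $\bC^4$, which does not change $s$, we have $g(p)=(0,0,0,1)$ and $dg(T^{1,0}_pM)=\bC^2\times\{(0,0)\}$. Write
$$
g=(z_1,z_2,\psi,1+w).
$$
At $p$, the differential $dw=\partial s$ is nonzero with kernel $T^{1,0}_pM$. On this kernel $dz_1,dz_2$ are independent and $d\psi=0$. So $(z,w)=(z_1,z_2,w)$ are formal holomorphic coordinates centered at $p$, in which
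\begin{equation}\label{sform}
s=w+\bar w+\|z\|^2+|w|^2+|\psi(z,w)|^2,\qquad \psi(z,0)=O(\|z\|^2).
\end{equation}

\section{The Quotient of the Defining Functions}

We start with the algebraic core of the proof. For formal series in $z\in\bC^2$ and $\bar z$, a single subscript denotes the homogeneous part of that degree. A double subscript denotes the part of that bidegree in $(z,\bar z)$.

\begin{lem}\label{Key}
Let $\phi,\psi\in\bC[[z_1,z_2]]$ vanish to order at least $2$, and let $Q=1+\sum_{j,k\geq1}Q_{jk}$ be a real formal series. If
\begin{equation}\label{keyeq}
\|z\|^2+|\phi|^2=Q\,(\|z\|^2+|\psi|^2),
\end{equation}
then $Q_{11}=0$.
\end{lem}

\begin{proof}
The terms of bidegrees $(2,2)$, $(3,2)$, and $(3,3)$ in \eqref{keyeq} give
\begin{align}
|\phi_2|^2&=|\psi_2|^2+Q_{11}\|z\|^2,\label{e22}\\
\phi_3\overline{\phi_2}&=\psi_3\overline{\psi_2}+Q_{21}\|z\|^2,\label{e32}\\
|\phi_3|^2&=|\psi_3|^2+Q_{11}|\psi_2|^2+Q_{22}\|z\|^2.\label{e33}
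\end{align}
Substitute these into the identity $|\phi_2|^2|\phi_3|^2=|\phi_3\overline{\phi_2}|^2$ and reduce modulo $\|z\|^2$. The term $|\psi_2|^2|\psi_3|^2$ cancels, leaving
\begin{equation}\label{divides}
Q_{11}|\psi_2|^4\equiv0\mod\|z\|^2.
\end{equation}
The polynomial $\|z\|^2=z_1\bar z_1+z_2\bar z_2$ is prime in $\bC[z,\bar z]$, and it divides no nonzero polynomial in $z$ alone or in $\bar z$ alone.

If $\psi_2=0$, then \eqref{e22} therefore forces $\phi_2=0$, and so $Q_{11}=0$. If $\psi_2\neq0$, then \eqref{divides} gives $Q_{11}=c\|z\|^2$ for a real constant $c$, and \eqref{e22} becomes
$$
|\phi_2|^2-|\psi_2|^2=c\|z\|^4.
$$
Each of the quadratic forms $\phi_2$ and $\psi_2$ has a zero in $\bC^2\setminus\{0\}$. Evaluating at these zeros gives $c\leq0$ and $c\geq0$, respectively. Thus $c=0$.
\end{proof}

\begin{prop}\label{Hessian}
The complex Hessian of $u$ vanishes on $T^{1,0}_pM$ for every $p\in M$.
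\end{prop}

\begin{proof}
Use the coordinates \eqref{sform} at $p$, and set $w=\bar w=0$ in all series. Then $s=\|z\|^2+|\psi|^2$, and we must show that $u_{11}=0$.

Putting $\bar z=0$ in \eqref{quotient} gives $\langle f,f(p)\rangle=1$. Hence $f-f(p)$ takes values in $f(p)^\perp\cong\bC^3$, and $r=\|f-f(p)\|^2$. Collect the constant and pure terms of $u$ by writing
$$
u=\kappa(z)+\overline{\kappa(z)}+\sum_{j,k\geq1}u_{jk},
$$
and set $a:=e^{-\kappa}(f-f(p))$ and $Q:=\exp\sum_{j,k\geq1}u_{jk}$. Then $Q$ has the form required in Lemma \ref{Key}, $Q_{11}=u_{11}$, and \eqref{quotient} reads
\begin{equation}\label{aeq}
\|a\|^2=Q\,(\|z\|^2+|\psi|^2).
\end{equation}
The terms of degree one in $\bar z$ give $\langle a,a_1\rangle=\|z\|^2$, where $a_1$ is the linear part of $a$. In particular $\|a_1\|^2=\|z\|^2$, so $a_1=(z_1,z_2,0)$ in a suitable orthonormal basis of $f(p)^\perp$. The identity $\langle a,a_1\rangle=\|z\|^2$ now says that $a=(z_1,z_2,\phi)$, where $\phi$ vanishes to order at least $2$. Thus \eqref{aeq} is \eqref{keyeq}, and Lemma \ref{Key} applies.
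\end{proof}

\begin{prop}\label{Pluri}
After shrinking $M$, there is a holomorphic function $h$ such that $u=h+\bar h+O(s^2)$.
\end{prop}

\begin{proof}
Let $d^c=i(\bar\partial-\partial)$, and let $\theta$ and $\sigma$ be the pullbacks to $M$ of $d^cs$ and $d^cu$. The kernel $H$ of $\theta$ is the complex tangent bundle. It has real rank $4$, and $d\theta$ is nondegenerate on it.

By Proposition \ref{Hessian}, $d\sigma$ vanishes on $H$, so $d\sigma=\theta\wedge\tau$ for a $1$-form $\tau$. Differentiating gives $d\theta\wedge\tau=0$ on $H$. In dimension $4$, wedging with a nondegenerate $2$-form is injective on $1$-forms. Hence $\tau=0$ on $H$, and so $d\sigma=0$.

Shrink $M$ so that $\sigma=dv$ for a real function $v$ on $M$. For $\bar L\in T^{0,1}M$ we have $\bar Lv=d^cu(\bar L)=i\bar Lu$, so $u+iv$ is a CR function. Let $h$ be the holomorphic extension of $(u+iv)/2$. Then $u-h-\bar h=bs$ for a smooth function $b$. Apply $d^c$ and pull back to $M$. Since $d^c(h+\bar h)=2\,d\operatorname{Im}h$, we obtain $b\theta=\sigma-dv=0$. Thus $b$ vanishes on $M$.
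\end{proof}

\section{The Hermitian Rank}

Equip $\bC^5$ with the Hermitian form $[x,y]:=\sum_{j=1}^4x_j\bar y_j-x_5\bar y_5$. With $h$ as in Proposition \ref{Pluri}, put
$$
F:=(f,1),\qquad G:=e^h(g,1),\qquad K:=[F,F]-[G,G].
$$
Then $K$ is a signed sum of the squared moduli of ten holomorphic functions, and
\begin{equation}\label{third}
K=(e^u-e^{h+\bar h})\,s=O(s^3).
\end{equation}

\begin{lem}\label{Rank}
Let $s$ be the series \eqref{sform}, and let $\lambda$ be a formal series in $(z,w,\bar z,\bar w)$ with $\lambda(0)\neq0$. If $\lambda s^k=\sum_{l=1}^m\pm|\Phi_l|^2$ with $\Phi_l\in\bC[[z,w]]$, then $m\geq\binom{k+3}{3}$.
\end{lem}

\begin{proof}
Arrange the coefficients of a series in a matrix, with rows indexed by the monomials in $(z,w)$ and columns by their conjugates. For $\lambda s^k$, this matrix is a sum of $m$ matrices of rank at most one, so its minors of size $m+1$ vanish. The same holds for the series $t^{-2k}(\lambda s^k)(tz,t^2w)$ with $t>0$, and hence for its coefficientwise limit as $t\to0$. By \eqref{sform}, this limit is
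$$
\lambda(0)(w+\bar w+\|z\|^2)^k=\lambda(0)\sum_{|\alpha|+i+j=k}\frac{k!}{\alpha!\,i!\,j!}\;z^\alpha w^i\,\overline{z^\alpha w^j}.
$$
The sum has $\binom{k+3}{3}$ terms. They lie in distinct rows and distinct columns, since each of $(\alpha,i)$ and $(\alpha,j)$ determines $(\alpha,i,j)$. So the limit matrix has rank $\binom{k+3}{3}$.
\end{proof}

\begin{prop}\label{Flat}
The function $K$ vanishes to infinite order along $M$.
\end{prop}

\begin{proof}
Suppose that $K=\lambda s^k$ with $\lambda$ smooth and $k\geq3$, as is the case for $k=3$ by \eqref{third}. If $\lambda(p)\neq0$ at some $p\in M$, then Lemma \ref{Rank}, applied to the Taylor series at $p$, gives $10\geq\binom{k+3}{3}\geq20$. Hence $\lambda$ vanishes on $M$, and $K=O(s^{k+1})$. The result follows by induction.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Let $Z$ denote the standard coordinates of $\bC^3$. For $p\in M$, let $E_p\subset\bC^5\times\bC^5$ be the span of the values at $p$ of all the derivatives $\partial_Z^\alpha(F,G)$, $|\alpha|\geq0$. By Proposition \ref{Flat},
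$$
[\partial_Z^\alpha F,\partial_Z^\beta F]-[\partial_Z^\alpha G,\partial_Z^\beta G]=\partial_Z^\alpha\partial_{\bar Z}^\beta K=0\quad\text{on }M.
$$
Therefore $[x,x']=[y,y']$ whenever $(x,y)$ and $(x',y')$ belong to the same $E_p$.

Choose a point at which $\dim E_p$ is maximal, and derivatives $e_1,\ldots,e_m$ of $(F,G)$ that form a basis of $E_p$ there. They remain a basis of $E_p$ for all $p$ in a connected open set $V\subset M$. The differentials $de_j=\sum_l(\partial e_j/\partial Z_l)\,dZ_l$ take values in $E_p$. So the differential of $e_1\wedge\dots\wedge e_m$ is everywhere proportional to $e_1\wedge\dots\wedge e_m$, which means that $E_p$ is constant on $V$. This constant space contains $(F(p),G(p))$ for all $p\in V$, and consequently
\begin{equation}\label{Gram}
[F(p),F(q)]=[G(p),G(q)],\qquad p,q\in V.
\end{equation}

Let $X,Y\subset\bC^5$ be the spans of $F(V)$ and $G(V)$. Choose $p,q\in V$ with $f(p)\neq f(q)$. The vector $x=F(p)+F(q)\in X$ satisfies
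$$
[x,x]=2\operatorname{Re}\langle f(p),f(q)\rangle-2<0.
$$
By \eqref{Gram}, $Y$ also contains a negative vector. The orthogonal complement of a negative vector is positive definite, so $X^\perp$ and $Y^\perp$ are positive definite and $X$ and $Y$ are nondegenerate.

A combination $\sum c_jG(p_j)$ thus vanishes exactly when it is orthogonal to $G(V)$, and likewise for $F$. By \eqref{Gram}, it vanishes exactly when $\sum c_jF(p_j)$ does. Hence $G(p)\mapsto F(p)$ defines a linear isometry of $Y$ onto $X$. Combining it with any isometry $Y^\perp\to X^\perp$, we obtain $U\in U(4,1)$ with
$$
(f,1)=e^h\,U(g,1)\quad\text{on }V.
$$
The projective transformation $T$ induced by $U$ is an automorphism of $\bS^7$, and $f=T\circ g$ on $V$. By (B), this identity holds on all of the original hypersurface $M$. \qed

\section{Examples and Concluding Remarks}

The proof also applies to $M\subset\bC^{n+1}$ and the target $\bS^{2n+3}$ for any $n\geq2$, with the inequality $10<20$ replaced by $2(n+3)<\binom{n+4}{3}$. It therefore recovers Webster's theorem \cite{Webster79} as well. For $n=1$, the polynomial $\|z\|^2$ is not prime, and the statement is false by \cite{Faran82}. We end with three examples.

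\begin{ex}
Let $M=\{Z\in\bC^3\colon\|Z\|^2+b+\bar b=1\}$ be a real ellipsoid, where $b(Z)$ is a holomorphic quadratic form. Webster's mapping $(Z,b)/(1-b)$, recalled in \cite{EM14}, sends $M$ into $\bS^7$. By Theorem \ref{Main}, every non-constant CR mapping of a connected open piece of $M$ into $\bS^7$ is equivalent to it.
\end{ex}

\begin{ex}
Up to normalization, $\phi_2$ and $\psi_2$ are the second fundamental forms of $f$ and $g$, and \eqref{e22} is the difference of their Gauss equations. Taken alone, it has solutions with $Q_{11}\neq0$, such as
$$
\phi_2=z_1^2,\qquad\psi_2=z_2^2,\qquad Q_{11}=|z_1|^2-|z_2|^2.
$$
Such pairs account for the bound two in Theorem \ref{Old}. Equations \eqref{e32} and \eqref{e33} exclude them.
\end{ex}

\begin{ex}
The target in Theorem \ref{Main} cannot be enlarged to $\bS^9$. The Whitney map $(Z_1,Z_2,Z_1Z_3,Z_2Z_3,Z_3^2)$ and the linear embedding are inequivalent mappings $\bS^5\to\bS^9$. For this pair $u=\log(1+|Z_3|^2)$, so the conclusion of Proposition \ref{Hessian} fails.
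\end{ex}

\end{document}
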